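\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{hjorth}{Hjorth's theorem}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[A short proof of Lupini's theorem]{A short proof of Lupini's nonclassification theorem for automorphisms of C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lupini proved that the automorphisms of a separable C*-algebra without continuous trace are not classifiable by countable structures up to unitary equivalence. We give a short proof with no case distinctions. It uses only textbook C*-algebra theory and Hjorth's turbulence theorem for the action of $\ell^1$ on $\R^\N$.
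\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a separable C*-algebra, not necessarily unital. Give $\Aut(A)$ the Polish topology of pointwise norm convergence. An automorphism is \emph{inner} if it has the form $\Ad u\colon a\mapsto uau^*$ for a unitary $u$ in the multiplier algebra $M(A)$. The inner automorphisms form a normal subgroup $\Inn(A)$, whose closure consists of the \emph{approximately inner} automorphisms. Two automorphisms are \emph{unitarily equivalent}, written $\alpha\sim\beta$, if they lie in the same coset of $\Inn(A)$. An equivalence relation is \emph{classifiable by countable structures} if it is Borel reducible to isomorphism of countable structures in some countable language.

\begin{theorem}[Lupini {\cite[Theorem 1.1]{L}}]\label{main}
If $A$ is a separable C*-algebra that does not have continuous trace, then unitary equivalence on $\Aut(A)$ is not classifiable by countable structures. The same holds for its restriction to the approximately inner automorphisms.
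\end{theorem}

\subsection*{Previous work}
Under the same hypothesis, Akemann and Pedersen \cite[Theorem 2.4]{AP} showed that $A$ has a nontrivial central sequence, and Phillips \cite[Theorem 3.1]{P} showed that $\Inn(A)$ is not closed. Kerr, Lupini and Phillips \cite[Remark 2.8]{KLP} give a direct turbulence argument in the special case of strongly self-absorbing algebras. Bergfalk, Lupini and Panagiotopoulos \cite[Theorem 5.17]{BLP} prove the converse of Theorem~\ref{main}, and rely on \cite{L} for the direction considered here.

The only proof of Theorem~\ref{main} in full generality that I know of is the one in \cite{L}. It has two branches. If $A$ has an outer derivation, it splits further according to the topology of the spectrum. That branch uses the work of Elliott \cite{E} and Akemann--Pedersen \cite{AP} on derivations, a theorem of Kadison, Lance and Ringrose, Dixmier's theorem on separated points, and lifting theorems. If all derivations are inner, it uses the structure theorem of \cite{E,AP} to find a simple nonelementary direct summand. It then uses Kishimoto's theorem on outer automorphisms to obtain a central sequence that is not hypercentral.

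\subsection*{What is new}
The contribution of this note is a proof that treats all algebras at once and uses none of the results just listed. It has three steps.
\begin{enumerate}
\item If $A$ does not have continuous trace, some ultraproduct of irreducible representations of $A$ is reducible (Lemma~\ref{reducible}).
\item A reducing projection yields a central sequence that fails to commute uniformly with a set of the form $\{byb:\|y\|\le1\}$ (Lemma~\ref{central}).
\item Every unitary equivalence class is separable for uniform convergence on this set. A Baire category argument then applies to infinite products of exponentials of the central sequence (Proposition~\ref{family}).
\end{enumerate}
Step (3) needs neither orthogonality of the terms of the central sequence nor a second central sequence that fails to commute with it. These are the two alternatives that the case analysis of \cite{L} is designed to supply. Steps (1) and (2) prove the required form of the Akemann--Pedersen theorem from scratch.

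Several ideas are borrowed. From \cite{L} I take the plan of mapping $\R^\N/\ell^1$ into $\Aut(A)/\Inn(A)$ by infinite products, and the device of multiplying a unitary multiplier by a fixed element of $A$ to exploit separability. The convexity argument in Lemma~\ref{central} is the one familiar from quasicentral approximate units; see \cite{Ar} and \cite[Lemma 1.1]{AP}. Lemma~\ref{reducible} is close in spirit to the results on limits of pure states and of irreducible representations in \cite{ASh,ASp,HP}.

\subsection*{Standard facts used}
Let $\hat A$ be the spectrum of $A$, the space of equivalence classes of nonzero irreducible representations. It is second countable because $A$ is separable, and each function $\pi\mapsto\|\pi(a)\|$ is lower semicontinuous on it \cite[\S3.3]{D}. We use the usual description of continuous trace \cite[4.5.3--4.5.4]{D}: $A$ has continuous trace if and only if $\hat A$ is Hausdorff and \emph{Fell's condition} holds. This condition says that for each $\pi\in\hat A$ there is a positive $e\in A$ such that $\sigma(e)$ is a rank-one projection for all $\sigma$ in a neighbourhood of $\pi$.

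An irreducible C*-algebra of compact operators contains all the compact operators, and has only one irreducible representation up to equivalence \cite[\S4.1]{D}. We also use the Kaplansky density theorem and the enveloping von Neumann algebra. As in \cite{L}, the input from descriptive set theory is the turbulence theorem, applied to the translation action of $\ell^1$ on $\R^\N$ \cite[Theorem 3.21 and Proposition 3.25]{H}.

\begin{hjorth}
Let $f$ be a Borel map from $\R^\N$ to the space of countable structures in a countable language. If $f(s)\cong f(t)$ whenever $s-t\in\ell^1$, then $f$ maps some comeager set into a single isomorphism class.
\end{hjorth}

From now on $A$ is separable and does not have continuous trace, and $(a_k)_{k\ge1}$ is a dense sequence in $A$.

\section{A reducible ultraproduct}

Fix a free ultrafilter $\omega$ on $\N$. Let $D=\ell^\infty(\N,A)$, and identify $A$ with the constant sequences in $D$.

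Given irreducible representations $\pi_n\colon A\to B(H_n)$, let $H$ be the Hilbert space ultraproduct of the $H_n$. Its vectors are classes $[\xi_n]$ of bounded sequences, with inner product $\lim_\omega\langle\xi_n,\eta_n\rangle$. Every unit vector is represented by a sequence of unit vectors. A bounded sequence of operators $T_n\in B(H_n)$ defines an operator $[T_n]$ on $H$, of norm $\lim_\omega\|T_n\|$. We obtain a representation
\[
\Pi\colon D\to B(H),\qquad \Pi(y)=[\pi_n(y(n))].
\]
\emph{The representation $\Pi$ is irreducible.} Indeed, given unit vectors $\xi_n,\eta_n\in H_n$, Kaplansky density gives contractions $y(n)\in A$ with $\|\pi_n(y(n))\xi_n-\eta_n\|<1/n$. Then $\Pi(y)[\xi_n]=[\eta_n]$.

Let $E$ be the closed span of $\Pi(A)H$, so that $E^\perp$ is the set of vectors annihilated by $\Pi(A)$. Let $\rho$ be the representation $a\mapsto\Pi(a)|_E$ of $A$.

\begin{lemma}\label{reducible}
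For some sequence $(\pi_n)$, the representation $\rho$ has a closed invariant subspace other than $0$ and $E$.
\end{lemma}

\begin{proof}
Suppose instead that $\rho$ is zero or irreducible for every sequence $(\pi_n)$. We show that $A$ has continuous trace.

(a) \emph{The image of each irreducible representation $\pi$ is the algebra of compact operators.} Take $\pi_n=\pi$ for all $n$. The constant sequences of vectors form a nonzero closed $\rho$-invariant subspace of $E$, so they make up all of $E$. Hence, if $\xi_n\to0$ weakly, then $[\xi_n]\in E^\perp$, and so $\lim_\omega\|\pi(a)\xi_n\|=0$ for all $a\in A$. But every noncompact operator $T$ admits a weakly null sequence with $\inf_n\|T\xi_n\|>0$. So each $\pi(a)$ is compact, and (a) follows by irreducibility.

(b) \emph{If $\pi_n\to\pi$ in $\hat A$, then $\rho$ is equivalent to $\pi$.} By lower semicontinuity,
\[
\|\pi(a)\|\le\lim_\omega\|\pi_n(a)\|=\|\rho(a)\|\qquad(a\in A).
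\]
So $\rho$ is nonzero, hence irreducible, and $\pi$ factors through $\rho(A)$. By (a), $\rho(A)$ is the algebra of compact operators on $E$, whose only irreducible representation is the identity one. This proves (b). In particular, a sequence in $\hat A$ has at most one limit. Since $\hat A$ is first countable, it is Hausdorff.

(c) \emph{Fell's condition holds.} Fix $\pi\in\hat A$. By (a) there is a positive $a\in A$ such that $\pi(a)$ is a rank-one projection. Let $W$ be the set of $\sigma\in\hat A$ such that $\sigma(a)$ is at distance less than $1/4$ from some rank-one projection.

Suppose $\pi_n\to\pi$. By (b), $\Pi(a)$ is the projection onto $\mathbb C[\xi_n]$ for some unit vectors $\xi_n$. Thus $\Pi(a)=[q_n]$, where $q_n$ is the projection onto $\mathbb C\xi_n$, and so $\lim_\omega\|\pi_n(a)-q_n\|=0$. This shows that every sequence converging to $\pi$ meets $W$. By first countability, $W$ is a neighbourhood of $\pi$.

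Let $g\colon\R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac34,\infty)$. For $\sigma\in W$, the spectrum of $\sigma(a)$ lies within $1/4$ of $\{0,1\}$. So $\sigma(g(a))$ is a projection within $1/2$ of a rank-one projection, and therefore has rank one. Take $e=g(a)$.
\end{proof}

\section{A central sequence}

\begin{lemma}\label{central}
There are a positive contraction $b\in A$, a number $c>0$, self-adjoint contractions $x_n\in A$ and contractions $y_n\in A$ such that
\begin{equation}\label{eq:central}
\lim_n\|[x_n,a]\|=0\quad(a\in A),\qquad\qquad
\|[e^{ix_n},by_nb]\|>c\quad(n\in\N).
\end{equation}
\end{lemma}

\begin{proof}
Take $(\pi_n)$ as in Lemma~\ref{reducible}, and let $p\in B(H)$ be the projection onto the invariant subspace found there. Then $p$ commutes with $\Pi(A)$, and the representations $p\Pi(\cdot)$ and $(1-p)\Pi(\cdot)$ of $A$ are both nonzero. Choose a positive contraction $b\in A$ on which neither vanishes, by averaging one such element for each. Then
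\[
p\,\Pi(b)\,T\,\Pi(b)(1-p)\ne0
\]
for some rank-one operator $T$. Since $\Pi(D)$ is strongly dense in $B(H)$, the same holds with $T=\Pi(y)$ for some contraction $y\in D$. Thus $\Pi(byb)$ does not commute with $p$, and hence not with $e^{ip}=1+(e^i-1)p$. Fix $c$ with
\[
0<c<\|[e^{ip},\Pi(byb)]\|.
\]

Let $S$ be the convex set of self-adjoint contractions in $D$. We claim that there is a net $(h_\lambda)$ in $S$ such that
\begin{equation}\label{eq:net}
\Pi(h_\lambda)\to p\ \text{ strongly},\qquad\qquad \|[h_\lambda,a]\|\to0\quad(a\in A).
\end{equation}
The normal extension of $\Pi$ maps a direct summand of $D^{**}$ isomorphically onto $B(H)$. Let $\tilde p$ be the projection in this summand that maps to $p$. For $a\in A$, the commutator $[\tilde p,a]$ lies in the summand and maps to $0$, so it is $0$. By Kaplansky density, some net in $S$ converges weak* to $\tilde p$. Given finite sets $F\subset A$ and $X\subset H$, consider the affine map
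\[
\Phi\colon S\to D^F\oplus H^X,\qquad
\Phi(h)=\bigl(([h,a])_{a\in F},\ (\Pi(h)\xi-p\xi)_{\xi\in X}\bigr).
\]
It tends weakly to $0$ along that net, because the weak* topology of $D^{**}$ restricts to the weak topology of $D$. Since $\Phi(S)$ is convex, the Hahn--Banach theorem puts $0$ in its norm closure. As $F$ and $X$ are arbitrary, the claim follows.

By \eqref{eq:net} and the exponential series, $e^{i\Pi(h_\lambda)}\to e^{ip}$ strongly. The norm is strongly lower semicontinuous, so eventually
\[
\|[e^{ih_\lambda},byb]\|\ge\|[e^{i\Pi(h_\lambda)},\Pi(byb)]\|>c.
\]
Given $n$, choose $h=h_\lambda$ satisfying this inequality and also $\|[h,a_k]\|<1/n$ for $k\le n$. The norm of $D$ is the supremum norm, so $\|[e^{ih(j)},b\,y(j)\,b]\|>c$ for some coordinate $j$. Put $x_n=h(j)$ and $y_n=y(j)$. Then $\|[x_n,a_k]\|<1/n$ for $k\le n$, and \eqref{eq:central} follows.
\end{proof}

\section{Proof of the theorem}

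\begin{proposition}\label{family}
There is a continuous map $t\mapsto\alpha_t$ from $\R^\N$ to the approximately inner automorphisms of $A$ such that
\begin{enumerate}
\item[(i)] $\alpha_s\sim\alpha_t$ whenever $s-t\in\ell^1$;
\item[(ii)] for each $\beta\in\Aut(A)$, the set $\{t:\alpha_t\sim\beta\}$ is meager.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction.} Take $b,c,x_n,y_n$ from Lemma~\ref{central}. For $r\in\R$ put $\bar r=\min\{|r|,1\}$. For $t\in\R^\N$ define unitaries in $M(A)$ by
\[
u_0(t)=1,\qquad u_n(t)=e^{i\bar t_1x_1}e^{i\bar t_2x_2}\cdots e^{i\bar t_nx_n}.
\]
By passing to a recursively chosen subsequence of the pairs $(x_n,y_n)$, we may assume that
\begin{equation}\label{eq:fast}
\|[x_n,\ u_{n-1}(t)^*a_k\,u_{n-1}(t)]\|\le2^{-n}\qquad(k\le n,\ t\in\R^\N).
\end{equation}
Indeed, once $x_1,\dots,x_{n-1}$ are chosen, the elements $u_{n-1}(t)^*a_ku_{n-1}(t)$ in \eqref{eq:fast} form a compact set, and the convergence in \eqref{eq:central} is uniform on compact sets. Taking $t=0$ in \eqref{eq:fast} gives $\|[x_n,a_k]\|\le2^{-n}$ for $k\le n$.

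For self-adjoint $x$, differentiation in $r$ gives $\|e^{irx}ae^{-irx}-a\|\le|r|\,\|[x,a]\|$. Writing $u_n=u_n(t)$, we therefore have, for $k\le n$,
\[
\|u_na_ku_n^*-u_{n-1}a_ku_{n-1}^*\|\le2^{-n},\qquad
\|u_n^*a_ku_n-u_{n-1}^*a_ku_{n-1}\|\le2^{-n}.
\]
So $\Ad u_n(t)$ and $\Ad u_n(t)^*$ converge at each $a\in A$, uniformly in $t$. These maps are mutually inverse isometric $*$-homomorphisms, and hence so are their limits. Thus
\[
\alpha_t=\lim_n\Ad u_n(t)
\]
is an approximately inner automorphism. It depends continuously on $t$ by the uniformity of the convergence.

\emph{Proof of} (i). The unitaries $v_n=u_n(t)u_n(s)^*$ satisfy
\[
\|v_n-v_{n-1}\|=\|e^{i(\bar t_n-\bar s_n)x_n}-1\|\le|t_n-s_n|.
\]
If $s-t\in\ell^1$, they converge in norm to a unitary $v\in M(A)$, and $\alpha_t=\Ad v\circ\alpha_s$.

\emph{Proof of} (ii). Define a pseudometric on $\Aut(A)$ by
\[
d(\alpha,\alpha')=\sup\{\|\alpha(byb)-\alpha'(byb)\|:y\in A,\ \|y\|\le1\}.
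\]
It is invariant under composition on the left, since automorphisms are isometric. Its closed balls are closed in $\Aut(A)$, since it is a supremum of continuous functions. For unitaries $u,v\in M(A)$,
\[
d(\beta\circ\Ad u,\ \beta\circ\Ad v)
=\sup_{\|y\|\le1}\|(ub)y(ub)^*-(vb)y(vb)^*\|\le2\|ub-vb\|.
\]
The elements $ub$ lie in the separable space $A$. Hence the unitary equivalence class of $\beta$ is covered by countably many closed $d$-balls of radius $c/2$. It suffices to show that, for each such ball $B$, the closed set $C=\{t:\alpha_t\in B\}$ has empty interior.

Otherwise $C$ contains a nonempty basic open set, which restricts only the first $n-1$ coordinates for some $n$. So $C$ contains two points of the form
\[
s=(s_1,\dots,s_{n-1},0,0,0,\dots),\qquad t=(s_1,\dots,s_{n-1},1,0,0,\dots).
\]
Then $\alpha_t=\alpha_s\circ\Ad e^{ix_n}$, and \eqref{eq:central} gives
\[
d(\alpha_t,\alpha_s)=d(\Ad e^{ix_n},\mathrm{id})\ge\|[e^{ix_n},by_nb]\|>c.
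\]
This is impossible, since $B$ has $d$-diameter at most $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $f$ is a Borel reduction of $\sim$, on $\Aut(A)$ or on the approximately inner automorphisms, to isomorphism of countable structures. By (i) and Hjorth's theorem, the Borel map $t\mapsto f(\alpha_t)$ sends a comeager subset of $\R^\N$ into one isomorphism class. Since $f$ is a reduction, the corresponding $\alpha_t$ are all unitarily equivalent. By (ii) this comeager set is also meager, contradicting the Baire category theorem.
\end{proof}

\subsection*{Remarks}
(1) The proof shows that classification already fails on the compact set $\{\alpha_t:t\in[0,1]^\N\}$, which is the range of $t\mapsto\alpha_t$. Each $\alpha_t$ is even asymptotically inner. To see this, concatenate the norm-continuous unitary paths $r\mapsto u_{n-1}(t)e^{ir\bar t_nx_n}$, $0\le r\le1$. Along the $n$th path the conjugate of $a_k$ moves by at most $2^{-n}$ when $k\le n$.

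(2) The dichotomy for unital algebras \cite[Theorem 1.2]{L} follows from Theorem~\ref{main} just as in \cite{L}. For a separable unital algebra with continuous trace the inner automorphisms form a closed subgroup \cite[Theorem 0.8]{RR}, so unitary equivalence is smooth. For every other separable unital algebra it is not classifiable by countable structures.

\end{document}
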